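# Perturbative agreement for the Dirac field in every dimension and for all background fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zahn proved that the time-ordered products of the charged Dirac field can be chosen to satisfy perturbative agreement for variations of the gauge connection, in spacetime dimension $n\le4$. We prove perturbative agreement in every dimension $n\ge2$, for every compact gauge group, and simultaneously for variations of the metric, the connection and the Yukawa field. The gauge, Lorentz and diffeomorphism Ward identities then hold for every covariant polynomial interaction. The same proof closes the gap for $n>4$ in the Hollands–Wald theorem for the scalar field. In contrast to the earlier approach, we show that conservation laws do not force the obstruction to vanish. We prove instead that it is always exact, using the mass gap of the massive Minkowski vacuum.

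## 1. Introduction

A change of the background fields can be treated either exactly or as an interaction. The *principle of perturbative agreement* of Hollands and Wald requires the two treatments to coincide.

**Best previous results.**

- Zahn [Z1, Prop. 3.10] proved the principle for the Dirac field and variations of the connection. He assumed $n\le4$ and that $G$ is a product of simple groups and circles. He expected that the bound on $n$ could be removed.
- Hollands and Wald [HW3] stated the principle for the scalar field and metric variations when $n>2$. Zahn [Z1, Remark 3.9] pointed out an apparent gap in their proof that the obstruction vanishes. He could close it only for $n\le4$.
- Drago, Hack and Pinamonti [DHP] treated mass perturbations of the scalar field. The later applications to gauge theory [SZ, Z3] use the theorem for $n\le4$.
- For the *free* Dirac field in any dimension, [Z2] obtains a conserved current. It also treats conservation of the stress tensor when the background consists of a metric and a constant mass.

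We know of no complete proof for gauge or metric variations when $n>4$, and of none for metric variations of the Dirac field in any dimension.

**What is new.** Theorem 1 removes the restrictions on the dimension, the group and the type of variation. Corollary 2 gives the interacting Ward identities. Theorem 3 proves the Hollands–Wald statement for all $n\ge3$. Proposition 4 shows that the key step of [Z1] is false in higher dimensions. We do not treat chiral fermions, for which the principle can fail.

**Method and credit.** The inductive reduction to a c-number two-form $E$ on the space of backgrounds is due to [HW3, Z1]. The view of $E$ as a curvature appears in [SZ]. We redo this reduction for general variations in Sections 4 and 6.

The main new step is Proposition 12, which constructs a local covariant primitive of $E$. The primitive is one homogeneous term in the derivative expansion of the vacuum current of the massive field. The construction uses the Epstein–Glaser argument for analyticity at zero momentum [EG]. It is motivated by the Pauli–Villars principle that a field admitting an invariant mass has no anomaly; see [AGW].

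## 2. Framework and results

### 2.1 Backgrounds and functionals

Fix $n\ge2$, a compact Lie group $G$ and a finite-dimensional unitary representation $\rho$. Put $H=\mathrm{Spin}_0\times G$.

A *background* consists of a $\mathrm{Spin}_0$-bundle $SM$ and a $G$-bundle $P$ over $M$, together with a triple $b=(e,A,m)$. The coframe $e:TM\to SM\times_{\mathrm{Spin}_0}\mathbb R^n$ defines the spin structure and a globally hyperbolic metric. The field $A$ is a connection on $P$, and $m$ is a real function. These are the backgrounds of [Z1]. Morphisms are structure-preserving embeddings with causally convex image. Using $e$, we regard tensors as sections of bundles associated with representations of $H$.

We vary $b$ with the bundles fixed. Families of backgrounds are constant outside a compact set. A *variation* is a compactly supported $X=(\dot e,\dot A,\dot m)$, and $\partial_X$ denotes the derivative in that direction. The metric variations of [Z1] are those with $\dot e\,e^{-1}$ symmetric.

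Let $\xi$ be a compactly supported infinitesimal automorphism of the bundles. In a local trivialization $\xi=(\xi^\nu,\Lambda,c)$, and it induces the variation $\mathcal L_\xi b$ given by

$$
\begin{aligned}
\mathcal L_\xi e_\mu&=\xi^\nu\partial_\nu e_\mu+e_\nu\partial_\mu\xi^\nu+\Lambda e_\mu,\\
\mathcal L_\xi A_\mu&=\xi^\nu\partial_\nu A_\mu+A_\nu\partial_\mu\xi^\nu+\partial_\mu c+[A_\mu,c],\\
\mathcal L_\xi m&=\xi^\nu\partial_\nu m .
\end{aligned}\tag{1}
$$

Write $\varphi=(\psi,\psi^+)$. A *local functional* is a finite sum of monomial functionals
$$\int\langle t,\nabla^{j_1}\varphi\otimes\dots\otimes\nabla^{j_p}\varphi\rangle\,\mathrm{vol}$$
with compactly supported test section $t$. We call $p$ the degree. The space of local functionals does not depend on $b$.

We use auxiliary Grassmann coefficients to make all functionals even; this only suppresses Koszul signs. We write $\mathbf F=F_1\cdots F_k$ for a formal symmetric product. Its *total degree* is the sum of the degrees of its factors. The functional derivative $\partial_u$ along a smooth section $u$ acts on such products as a derivation. We set $\hbar=1$; a term that lowers the degree by $2p$ carries $\hbar^p$.

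The free action is
$$S_b=\pm\int\psi^+(-\gamma^\mu\nabla_\mu+m)\psi\,\mathrm{vol}=\tfrac12\langle\varphi,K_b\varphi\rangle,$$
with the sign convention fixed by (T4) below. Put $J(X)=\partial_XS_b$. This is a real quadratic local functional.

Let $\Delta_b^{\rm ret}$ and $\Delta_b^{\rm adv}$ be the Green operators of $K_b$. For a linear local functional $L=\langle\cdot,f\rangle$, put $v_L=\Delta_b^{\rm ret}f$ and $v_L^{\rm adv}=\Delta_b^{\rm adv}f$. Then $L(v_{L'})=L'(v_L^{\rm adv})$.

For $\lambda>0$ put $b^\lambda=(\lambda e,A,m/\lambda)$, define $X^\lambda$ in the same way, and put $F^\lambda(\varphi)=F(\lambda^{(n-1)/2}\varphi)$. Then $S_{b^\lambda}=(S_b)^\lambda$.

A *natural form of weight $w$* is an expression $\int q\,\mathrm{vol}$ that is multilinear in test sections $t_0,\dots,t_k$. Here $q$ is a fixed $H$-invariant polynomial in the two curvatures, $m$, the $t_i$, and their covariant derivatives. It is homogeneous of weight $w$, where $\nabla$ and $m$ count 1, curvatures count 2, and the $t_i$ count 0. Under $b\mapsto b^\lambda$ such a form is multiplied by $\lambda^{n-w}$.

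A c-number multilinear function of variations and local functionals is *admissible* if it has two properties:

- On monomial functionals, and on each of the three components of the variations, it is a natural form.
- It is invariant under $(b,X,F)\mapsto(b^\lambda,X^\lambda,F^\lambda)$.

### 2.2 Quoted results

We work in the framework of [Z1, §2] and [Z2], and use the following facts. They hold in every dimension.

**(F1) Algebras.** Each background has an on-shell $*$-algebra $\mathfrak A_b$ of microcausal functionals. We write its $\star$-product as juxtaposition. For a solution $u$, the operator $\partial_u$ is a derivation of $\mathfrak A_b$. An element annihilated by all these derivations is a c-number. For linear $L$ we have $[L,B]=-i\,\partial_{v_L-v_L^{\rm adv}}B$.

**(F2) Møller maps** ([Z1, §2.4], [SZ, §2]). The map $r_{b',b}=1-\Delta^{\rm ret}_{b'}(K_{b'}-K_b)$ induces a $*$-isomorphism $\tau_{b,b'}:\mathfrak A_{b'}\to\mathfrak A_b$. These isomorphisms are covariant, preserve Hadamard states, and satisfy $\tau_{b,b'}\tau_{b',b''}=\tau_{b,b''}$. If $b=b'$ to the past of a Cauchy surface, $\tau_{b,b'}$ is the identity on observables localized there. If $b'=\chi^*b$ for a compactly supported automorphism $\chi$, it is the isomorphism induced by $\chi$. The advanced maps $\tau^{\rm adv}$ have the analogous properties.

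**(F3) Green kernels** ([HW3, §6.2.5], [Z1, App. A]). For a smooth family $b_s$, regard $\Delta^{\rm ret/adv}_{b_s}(x,x')$ as a distribution in $(s,x,x')$. At every point of its wave front set, the spacetime covectors $(x,p)$ and $(x',-p')$ are nonzero. They are either equal or joined by a null bicharacteristic.

**Time-ordered products** ([Z2], [Z1, §2.5]). There exist linear maps $T=T_b$ from symmetric products of local functionals to $\mathfrak A_b$ that satisfy the axioms of [Z1, §2.5]. We use these axioms in the following form.

- **(T1)** $T$ is locally covariant and commutes with $\varphi\mapsto-\varphi$. Also $T(1)=1$ and $T(L)=L$, and factors of degree 0 can be pulled out.
- **(T2)** $T(\mathbf F_+\mathbf F_-)=T(\mathbf F_+)T(\mathbf F_-)$ if a Cauchy surface has the support of $\mathbf F_+$ in its future and that of $\mathbf F_-$ in its past.
- **(T3)** $\partial_uT(\mathbf F)=T(\partial_u\mathbf F)$ for solutions $u$.
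- **(T4)** $T(L\mathbf F)=L\,T(\mathbf F)+iT(\partial_{v_L}\mathbf F)$ for linear $L$.
- **(T5)** The formal series $T(e^{iF})$ is unitary for real $F$.
- **(T6)** Under the canonical isomorphism $\mathfrak A_{b^\lambda}\cong\mathfrak A_b$, which commutes with the Møller maps, $T_{b^\lambda}(\mathbf F^\lambda)$ is a polynomial in $\log\lambda$. Its degree is bounded in terms of the monomials occurring in $\mathbf F$.
- **(T7)** The microlocal spectrum, smoothness and analyticity conditions hold.

From (T7) we use only the consequence that underlies the definition of retarded variations in [HW3, Z1]. For smooth finite-dimensional families $b_s$ and $\mathbf F_s$, the element $\tau_{b,b_s}T_{b_s}(\mathbf F_s)$ is smooth in $s$, and so is its advanced analogue. The derivatives obey the Leibniz rule and commute with $\partial_u$ and with evaluation in Hadamard states.

**(R) Finite renormalization.** Let $N\ge2$ be even. Let $z$ be an admissible symmetric form on products of total degree $N$, extended by zero to other total degrees. Assume that $z$ vanishes when a factor has degree at most 1, and that
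$$\overline{z(F_1\cdots F_k)}=(-1)^{k+1}z(F_1^*\cdots F_k^*).\tag{2}$$
Then there is a system $T'$ satisfying all the axioms, with $T'=T$ in total degree below $N$ and $T'=T+z$ in total degree $N$.

This is a special case of [Z1, Remark 2.15]. To see this, put
$$Z(F_1\cdots F_k)(\varphi)=z\big(F_1(\varphi+\cdot)\cdots F_k(\varphi+\cdot)\big).$$
This is a local functional given by covariant polynomial differential operators. The map $Z$ commutes with scaling and with $\partial_u$, lowers the degree by $N$, vanishes on linear factors, and inherits (2). These are the conditions of that remark. The new products are
$$T'(\mathbf F)=\sum T\big(\mathbf F_{I_0}Z(\mathbf F_{I_1})\cdots Z(\mathbf F_{I_j})\big),$$
summed over subsets $I_0$ and partitions $\{I_1,\dots,I_j\}$ of the complement.

### 2.3 Results

For a family $B_b\in\mathfrak A_b$ put
$$\delta_XB=\tfrac{d}{ds}\,\tau_{b,b+sX}B_{b+sX}\big|_{s=0},$$
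and define $\delta^{\rm adv}_X$ in the same way. Put $j(X)=T(J(X))$. *Perturbative agreement* is the identity
$$\delta_XT(\mathbf F)=i\,T(\mathbf F\,J(X))-i\,j(X)\,T(\mathbf F),\tag{PA}$$
where $\mathbf F$ is held fixed on the left. The right side is $i$ times the retarded product. For $X=(0,\dot A,0)$ this is the condition of [Z1, §3].

**Theorem 1.** *Let $n\ge2$, let $G$ be any compact Lie group, and let $\rho$ be any finite-dimensional unitary representation. The Dirac field has time-ordered products that satisfy all the axioms of [Z1] and satisfy (PA) for every background, every variation $X=(\dot e,\dot A,\dot m)$ and every $\mathbf F$. They also satisfy $j(\mathcal L_\xi b)=0$ for all $\xi$. If $\rho$ is faithful, they can be obtained from any given system by finite renormalization.*

Let $(\ell_\xi F)(\varphi)$ be the derivative of $F$ at $\varphi$ in the direction $\mathcal L_\xi\varphi$. Extend $\ell_\xi$ to products as a derivation.

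**Corollary 2.** *These time-ordered products satisfy*
$$i\,T\big(\mathbf F\,J(\mathcal L_\xi b)\big)=T(\ell_\xi\mathbf F).$$
*If $S_{\rm int}$ is a locally covariant polynomial interaction whose cutoff function equals 1 near $\operatorname{supp}\xi$, then to all orders*
$$T(e^{iS_{\rm int}})^{-1}\,T\big(e^{iS_{\rm int}}\,\partial_{\mathcal L_\xi b}(S+S_{\rm int})\big)=0.$$

Thus the interacting current and stress tensor obey their classical conservation laws in a single renormalization scheme. The law for the stress tensor includes the forces exerted by $A$ and $m$.

**Theorem 3.** *Let $n\ge3$. Consider the real scalar field with constant mass and a fixed curvature coupling. Its time-ordered products can be chosen to satisfy axioms T1–T10 and T11a of [HW3], together with (PA) for all metric variations, which is their axiom T11b.*

The obstruction two-form of [HW3, Z1] is
$$E(X,Y)=\delta_Xj(Y)-\delta_Yj(X)+i[j(X),j(Y)].\tag{3}$$
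It must vanish if (PA) holds; see Lemma 9. The proof in [Z1] deduces $E=0$ from current conservation. That route is not available in general.

**Proposition 4.** *Let $\rho$ be faithful. Suppose that $G=U(1)$ and $n\ge7$, or that $G=U(1)^2$ and $n\ge4$. There are time-ordered products satisfying all the axioms for which the gauge current is conserved but $E\ne0$ on gauge variations.*

## 3. Local covariant c-numbers are polynomial

The two lemmas of this section are variants of the classification arguments in [HW1, KM].

On $\mathbb R^n$ with trivial bundles, let $\mathbb M_0=(dx,0,0)$ and $\mathbb M_1=(dx,0,1)$ be the flat backgrounds of mass 0 and 1. Write $b=\mathbb M_0+\phi$.

A *formal form* is a formal sum of integrals of monomials in the partial derivatives of $\phi,t_0,\dots,t_k$. It has constant coefficients, is linear in each $t_i$, and is taken modulo integration by parts. The *weight* of a monomial is the number of derivatives plus the number of factors coming from $A$ and $m$.

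A formal form is *invariant* if it is annihilated by all $\mathcal L_\xi$, acting on $b$ and the $t_i$, and is fixed by constant gauge transformations. The transformations (1) preserve weight if $\xi^\nu$ is given weight $-1$. Hence each homogeneous part of an invariant formal form is invariant.

**Lemma 5.** *An invariant formal form of weight $w$ is the Taylor series at $\mathbb M_0$ of a unique natural form of weight $w$.*

*Proof.* In coordinates a natural form is polynomial in the jets and in $e^{-1}$. It is therefore determined by its Taylor series, which proves uniqueness.

Write the formal form uniquely as $\int\langle t_0,q\rangle\,\mathrm{vol}$. The series $q$ involves at most $w$ derivatives, and it is polynomial in all variables except the undifferentiated coframe. Regard $q$ as a formal function of the jets at the origin. By invariance, it is equivariant under $G$ and under all $\xi$ with $\xi^\nu(0)=0$.

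Let $\mathcal N$ be the affine space of jets satisfying
$$x^\mu e^\alpha_\mu=x^\alpha,\qquad e_{\alpha\mu}=e_{\mu\alpha},\qquad x^\mu A_\mu=0,$$
where the index is lowered with the Minkowski metric. These conditions describe normal coordinates, the symmetric coframe and the radial gauge. On $\mathcal N$ we have $e(0)=1$, so $q|_{\mathcal N}$ is an $H$-equivariant polynomial.

Given a background and a point of its $H$-bundle, there is a unique germ of chart and trivialization, centred at that point, in which these conditions hold. In it, the Taylor coefficients of $e,A,m,t_i$ are universal polynomials of the same weight in the covariant derivatives of the curvatures, $m$ and $t_i$; see [ABP, App. II]. Evaluating $q|_{\mathcal N}$ in this chart therefore defines a natural form of weight $w$, with density $\hat q$.

The Taylor series of $\hat q-q$ is equivariant and vanishes on $\mathcal N$. Consider the map $(\chi,\nu)\mapsto\chi^*\nu$, where $\chi$ is a finite jet of an automorphism fixing the origin and $\nu\in\mathcal N$. By equivariance, the pullback of $\hat q-q$ under this map is zero. The normal form gives the map a smooth local right inverse, so it is a submersion at $(\mathrm{id},\mathbb M_0)$. Hence $\hat q-q=0$ as a formal series. ∎

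**Lemma 6.** *Let $C_b(t_0,\dots,t_k)\in\mathbb C$ be multilinear in test sections of fixed associated bundles. Assume:*

*(a) $C_b$ is a locally covariant distribution supported on the total diagonal.*

*(b) $C$ is smooth along smooth finite-dimensional families of backgrounds and test sections.*

*(c) For some fixed $d$ and $l$, the function $\lambda^{d-n}C_{b^\lambda}(t_0,\dots,t_k)$ is a polynomial in $\log\lambda$ of degree at most $l$.*

*Then $C$ is a natural form of weight $d$. In particular, $C=0$ unless $d$ is a nonnegative integer.*

*Proof.* By (a) and a partition of unity, $C$ depends only on the restriction of $b,t_1,\dots,t_k$ to an arbitrarily small neighbourhood of $\operatorname{supp}t_0$. By (b), its derivatives with respect to $b$ are distributions, and the chain rule holds [KrM, Ch. I].

*Step 1: the Taylor series.* The Taylor coefficients of $C$ at $\mathbb M_0$ are translation invariant and supported on the total diagonal. They are therefore differential expressions with constant coefficients. By covariance they constitute an invariant formal form $\sum_wQ_w$, where $Q_w$ has weight $w$.

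Covariance under dilations of $\mathbb R^n$ shows that $b\mapsto C_{b^\lambda}$ has Taylor series $\sum_w\lambda^{n-w}Q_w$. At each order in $\phi$ this sum is finite. So (c) forces $Q_w=0$ for $w\neq d$.

Subtract the natural form that Lemma 5 associates with $Q_d$. We may now assume that $b\mapsto C_{b^\lambda}$ has zero Taylor series at $\mathbb M_0$ for each $\lambda$. It remains to show that $C=0$.

*Step 2: rescaling about a point.* Fix $b,t_1,\dots,t_k$, a chart and a trivialization. Treat each component of $t_0$ separately. Fix $f\in C_c^\infty(\mathbb R^n)$ with $\int f=1$. For $x$ in a compact subset of the chart, put
$$\kappa(y)=x+\varepsilon\,e(x)^{-1}y,\qquad f_{x,\varepsilon}=f\circ\kappa^{-1}.$$
The background
$$\kappa^*b^{1/\varepsilon}=\big((e\circ\kappa)\,e(x)^{-1},\ \varepsilon(A\circ\kappa)\,e(x)^{-1},\ \varepsilon\, m\circ\kappa\big)$$
extends smoothly in $(x,\varepsilon)$ through $\varepsilon=0$, where it equals $\mathbb M_0$. The sections $t_i\circ\kappa$ also extend smoothly. Multiply these sections and $\kappa^*b^{1/\varepsilon}-\mathbb M_0$ by a fixed cutoff equal to 1 near $\operatorname{supp}f$.

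Covariance, (b) and the vanishing of the Taylor series now give
$$C_{b^{\lambda/\varepsilon}}(f_{x,\varepsilon},t_1,\dots,t_k)=O(\varepsilon^\infty)\qquad\text{for }\lambda=1,2,4,\dots,2^l,$$
uniformly in $x$. By (c), Lagrange interpolation recovers the value on $b$ itself from these $l+1$ values. It costs only a power of $\varepsilon$ and a factor $O(|\log\varepsilon|^l)$. Hence $C_b(f_{x,\varepsilon},t_1,\dots,t_k)=O(\varepsilon^\infty)$, uniformly in $x$.

For a test function $h$ supported in the chart,
$$\int h(x)\,\varepsilon^{-n}|\det e(x)|\,f_{x,\varepsilon}\,dx\longrightarrow h\quad\text{in }C_c^\infty .$$
Therefore $C_b(h,t_1,\dots,t_k)=0$. ∎

## 4. The defect

Let $T$ be any system satisfying the axioms. Define
$$\hat\delta_XB=\delta_XB+i\,j(X)B,\qquad D(X;\mathbf F)=\hat\delta_XT(\mathbf F)-i\,T(\mathbf F\,J(X)).$$
Then (PA) says that $D=0$. Clearly $D(X;1)=0$.

The first identity of the next lemma says that $j$ generates the relative Cauchy evolution; compare [BFV, Sa].

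**Lemma 7.** *We have $(\delta_X-\delta_X^{\rm adv})B=i[B,j(X)]$. Consequently*
$$\hat\delta_X(BB')=(\delta_X^{\rm adv}B)B'+B\,\hat\delta_XB'.\tag{4}$$
*For linear $L$ we have $\delta^{\rm adv}_XL=-\partial_{v_L}J(X)$.*

*Proof.* Write $J=J(X)$. The formula for $r$ gives
$$\tfrac d{ds}\,r_{b+sX,b}\,u\big|_{s=0}=-v_{\partial_uJ}.\tag{5}$$
Using $L(v_{L'})=L'(v_L^{\rm adv})$, we get $\delta_XL=-\partial_{v_L^{\rm adv}}J$. In the same way, $\delta_X^{\rm adv}L=-\partial_{v_L}J$. By (F1) and (T3), the difference is $i[L,j(X)]$.

In general, $\delta_X-\delta^{\rm adv}_X$ is the derivative of the automorphism $\tau_{b,b+sX}(\tau^{\rm adv}_{b,b+sX})^{-1}$. Normal order with respect to a fixed Hadamard two-point function. The automorphism is then a linear substitution in $\varphi$ combined with a change of normal ordering. Its derivative is the sum of a first-order functional differential operator with coefficient linear in $\varphi$ and a second-order one with constant coefficient.

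By Wick's theorem, $B\mapsto i[B,j(X)]$ has the same form. An operator of this form is determined by its values on linear functionals and on products of two of them. Both operators are derivations and they agree on linear functionals, so they are equal. Equation (4) follows from the Leibniz rule for $\delta_X$. ∎

**Lemma 8.** *Let $N\ge1$, and suppose that $D=0$ in total degree below $N$ on all backgrounds. Then in total degree $N$, the defect $D$ is an admissible c-number. It vanishes if a factor has degree at most 1 or if $N$ is odd. For real $X$,*
$$\overline{D(X;F_1\cdots F_k)}=(-1)^{k+1}D(X;F_1^*\cdots F_k^*)\tag{6}$$
*whenever all factors have positive degree. In the vanishing statement, factors of degree 0 are understood to have been pulled out first.*

*Proof.* By (T1) we may assume that all factors have positive degree. Write $J=J(X)$.

*$D$ is a c-number.* Let $u$ be a solution and put $L=\partial_uJ$. By (T3), (5) and (T4),
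$$
\begin{aligned}
\partial_u\hat\delta_XT(\mathbf F)&=\hat\delta_XT(\partial_u\mathbf F)-T(\partial_{v_L}\mathbf F)+iL\,T(\mathbf F)\\
&=\hat\delta_XT(\partial_u\mathbf F)+iT(L\mathbf F).
\end{aligned}
$$
Also $\partial_uT(\mathbf FJ)=T((\partial_u\mathbf F)J)+T(\mathbf FL)$. Hence $\partial_uD(X;\mathbf F)=D(X;\partial_u\mathbf F)=0$, and $D$ is a c-number by (F1). For odd $N$ it changes sign under $\varphi\mapsto-\varphi$, so it vanishes.

*Linear factors.* Let $L$ be linear, and put $v=v_L$ and $L_1=\partial_vJ$. Then $\delta_X^{\rm adv}L=-L_1$ and $\partial_Xv=-v_{L_1}$. Apply $\hat\delta_X$ to (T4), and use (4) and then (T4) for $L_1$. This gives
$$\hat\delta_XT(L\mathbf F)=-T(L_1\mathbf F)+L\,\hat\delta_XT(\mathbf F)+i\,\hat\delta_XT(\partial_v\mathbf F),$$
with $v$ held fixed in the last term. On the other hand, (T4) gives
$$iT(L\mathbf FJ)=iL\,T(\mathbf FJ)-T((\partial_v\mathbf F)J)-T(\mathbf FL_1).$$
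Subtracting,
$$D(X;L\mathbf F)=L\,D(X;\mathbf F)+iD(X;\partial_v\mathbf F).$$
The right side vanishes when $L\mathbf F$ has total degree $N$.

*Support.* Points that do not all coincide can be split into two nonempty groups by a spacelike Cauchy surface. Indeed, a Cauchy temporal function can be perturbed slightly so that it is not constant on them. Let $X$ and the $F_i$ be supported near such points. Write $\mathbf F=\mathbf F_+\mathbf F_-$ for the future and past factors, and use (T2).

If $X$ lies in the future, then $\delta_XT(\mathbf F_-)=0$, so
$$D(X;\mathbf F)=D(X;\mathbf F_+)\,T(\mathbf F_-).$$
If $X$ lies in the past, then $\delta_X^{\rm adv}T(\mathbf F_+)=0$, so by (4)
$$D(X;\mathbf F)=T(\mathbf F_+)\,D(X;\mathbf F_-).$$
In both cases the defect on the right has total degree below $N$, and vanishes. Thus $D$ is supported on the total diagonal.

*Admissibility.* Restrict $D$ to monomial functionals and to one component of $X$. It is covariant by (T1) and (F2), and smooth by (T7). By (T6), $D_{b^\lambda}(X^\lambda;\mathbf F^\lambda)$ is a polynomial in $\log\lambda$ of bounded degree. Scaling multiplies each test section by a fixed power of $\lambda$, so Lemma 6 applies. It shows that $D$ is a natural form and that this polynomial is constant.

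*Reality.* Let $F=\sum_i\epsilon_iF_i$ be real and put $\mathcal S=T(e^{iF})$. Differentiate $\mathcal S^*\mathcal S=1$ once with $\delta_X$, and once with respect to $F$ in the direction $J$. Since $j(X)^*=j(X)$, the difference of the two identities is
$$D(X;e^{iF})^*\,\mathcal S+\mathcal S^*D(X;e^{iF})=0.$$
Take the coefficient of $\epsilon_1\cdots\epsilon_k$. As the lower defects vanish, $i^kD(X;F_1\cdots F_k)$ is purely imaginary. This is (6). ∎

Lemma 8 with $N=1$ shows that $D$ always vanishes in total degree at most 1.

**Lemma 9.** *If $D(\,\cdot\,;\mathbf F)=0$ on all backgrounds, then*
$$D(X;\mathbf F\,J(Y))-D(Y;\mathbf F\,J(X))=E(X,Y)\,T(\mathbf F).\tag{7}$$
*In particular, $E$ is a real admissible c-number, and (PA) implies $E=0$.*

*Proof.* The composition law in (F2) gives $[\delta_X,\delta_Y]=0$. Hence $[\hat\delta_X,\hat\delta_Y]B=iE(X,Y)B$. By the hypothesis,
$$\hat\delta_X\hat\delta_YT(\mathbf F)=iD(X;\mathbf FJ(Y))-T(\mathbf FJ(Y)J(X))+iT(\mathbf F\,\partial_X\partial_YS).$$
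The last two terms are symmetric in $X$ and $Y$, so antisymmetrizing gives (7). Now take $\mathbf F=1$ and apply Lemma 8 with $N=2$. Reality is clear from (3). ∎

We also need the anomaly
$$\mathrm{An}_b(\xi)=j(\mathcal L_\xi b).$$
By invariance of the action, $J(\mathcal L_\xi b)=-\langle\mathcal L_\xi\varphi,K_b\varphi\rangle$, which vanishes on solutions. By (T3) and (F1), $\mathrm{An}$ is a real c-number.

Use the connections to split $\xi$ into its horizontal and vertical parts, and apply Lemma 6 with $k=0$ to each part. This shows that $\mathrm{An}$ is given by natural forms and that $\mathrm{An}_{b^\lambda}(\xi)=\mathrm{An}_b(\xi)$.

## 5. The obstruction is exact

We now work near the massive flat background $\mathbb M_1$. Let $\omega_{\rm vac}$ be its vacuum state, which is invariant under translations and under $G$.

### 5.1 Derivative expansions

Consider a translation-invariant multilinear form in test sections $f_0,\dots,f_r$ on $\mathbb R^n$. If its kernel is tempered, the form can be written as
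$$\Big\langle\sigma(k_1,\dots,k_r),\ \hat f_0\big(-\textstyle\sum_ik_i\big)\prod_i\hat f_i(k_i)\Big\rangle$$
with a tempered distribution $\sigma$, which we call its *symbol*. Call the form *regular* if $\sigma$ is smooth near $0$, and *gapped* if $\sigma$ vanishes near $0$.

For a regular form, replace $\sigma$ by its Taylor series at $0$. This gives a formal sum of differential expressions with constant coefficients. Denote this linear operation by $\mathrm{Loc}$. It has three properties.

1. It annihilates gapped forms.
2. It fixes differential expressions with constant coefficients, since their symbols are polynomials.
3. It commutes with permutations of the arguments. It also commutes with the substitution of a multilinear differential expression with constant coefficients for an argument.

Property 3 holds because these operations pull $\sigma$ back by a surjective linear map and multiply it by a polynomial.

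### 5.2 Consequences of the mass gap

**Lemma 10.** *Let $b=\mathbb M_1+\sum_{i=1}^rs_i\phi_i$, where the $\phi_i$ are variations. Let $\omega$ and $\omega'$ be states on $\mathfrak A_b$. Suppose each is obtained from $\omega_{\rm vac}$ by a fixed sequence of retarded or advanced Møller maps, passing through backgrounds of the form $\mathbb M_1+\sum_{i\in I}s_i\phi_i$. Then*
$$(X,\phi_1,\dots,\phi_r)\longmapsto\partial_{s_1}\cdots\partial_{s_r}(\omega-\omega')\big(j_b(X)\big)\big|_{s=0}$$
*is gapped.*

*Proof.* Let $w_+$ be the vacuum two-point function of $\varphi$, and let $w_-$ be the same kernel with its arguments exchanged. Their Fourier transforms are supported on opposite mass shells
$$\Sigma_\pm=\{p:\ \pm p_0=(1+|\vec p\,|^2)^{1/2}\}.$$
Let $U$ and $U'$ be the two compositions of classical Møller maps. The two states have the same anticommutator function. So the difference $W$ of their two-point functions has two expressions:
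$$W=Uw_+U^t-U'w_+U'^t=-\big(Uw_-U^t-U'w_-U'^t\big).\tag{8}$$

*Smoothness.* For small $s$, the vector $\partial_0$ is timelike for all the metrics involved. The sign of $p_0$ is therefore constant along null bicharacteristics. Regard $W$ as a distribution in $(s,x,x')$. By (F3) and the composition rule for wave front sets, the first expression in (8) confines $\mathrm{WF}(W)$ to one strict sign of $p_0$. The second confines it to the opposite sign. Hence $W$ is jointly smooth.

The number $(\omega-\omega')(j_b(X))$ is the contraction of $W$ with the kernel of $J_b(X)$. It is thus an integral of derivatives of $W$ on the diagonal, with coefficients that depend locally on $X$ and $b$.

*Momentum support.* Expand the Møller maps with the resolvent identity. Each of the two expressions in (8) then represents $\partial_{s_1}\cdots\partial_{s_r}W|_{s=0}$ as a finite sum of chains
$$\Delta_0V_1\Delta_1\cdots V_l\Delta_l .$$
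Exactly one $\Delta_j$ is $w_+$ in the first representation, and $w_-$ in the second. The others are Green kernels of $\mathbb M_1$. Each $V_j$ is a differential operator whose coefficients are multilinear differential expressions in a nonempty set of the $\phi_i$. Each $\phi_i$ occurs exactly once.

Let $k_i$ be the momentum of $\phi_i$, let $p$ be the momentum at the right end of the chain, and put $k_I=\sum_{i\in I}k_i$. The symbol of a chain is a sum of polynomials times
$$\bigotimes_j\hat\Delta_j(p+k_{I_j}),\qquad I_0\supsetneq\dots\supsetneq I_l=\emptyset .$$
The momenta $p+k_{I_j}$ are independent linear coordinates. So this is a well-defined tempered distribution in $(p,k)$.

Let $\hat W(p,k)$ be the total symbol. By the two representations, at every point of its support there are subsets $I$ and $I'$ with
$$p+k_I\in\Sigma_+,\qquad p+k_{I'}\in\Sigma_- .$$
Put $|k|_1=\sum_i|k_i|$, using Euclidean norms. Subtracting the energies gives $2\le(k_I-k_{I'})_0\le|k|_1$. Also $|p+k_I|\le\sqrt2\,(p+k_I)_0\le\sqrt2\,|k|_1$. Hence
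$$|k|_1\ge2\quad\text{and}\quad|p|\le3|k|_1\qquad\text{on }\operatorname{supp}\hat W.\tag{9}$$

*Restriction to the diagonal.* Differentiating $W$ and restricting to the diagonal amounts to multiplying $\hat W$ by a polynomial and integrating over $p$. By (9) we may first insert the factor $\chi\big(p/(1+|k|^2)^{1/2}\big)$, where $\chi\in C_c^\infty$ equals 1 on a large ball. Multiplication by this factor maps Schwartz functions of $k$ continuously to Schwartz functions of $(p,k)$. So the integral over $p$ is a tempered distribution in $k$. By (9) it vanishes for $|k|_1<2$.

Finally, some of the derivatives $\partial_{s_i}$ may act on $J_b(X)$. These contribute polynomial factors, and the argument applies to the remaining derivatives. If none remains, the term is zero because $W|_{s=0}=0$. ∎

For $b=\mathbb M_1+\phi$, define the incoming vacuum and its current by
$$\omega_b=\omega_{\rm vac}\circ\tau_{\mathbb M_1,b},\qquad \Theta_b(X)=\omega_b(j_b(X)).$$
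Let $\Theta_r(X;\phi_1,\dots,\phi_r)$ be the $r$-th derivative of $\Theta$ at $\phi=0$. It is a translation-invariant distribution.

**Lemma 11.** *Every $\Theta_r$ is regular.*

*Proof.* The case $r=0$ is trivial. Define $\Theta^{\rm adv}$ in the same way using $\tau^{\rm adv}$. Let $R$ and $R^{\rm adv}$ be the kernels of the two $r$-th derivatives. We use the variables $z_i=y_i-x$, where $x$ is the argument of $X$ and $y_i$ is that of $\phi_i$. Let $\Gamma$ be the closed forward light cone.

If $z_i\notin-\Gamma$, some spacelike hyperplane has $x$ in its past and $y_i$ in its future. For $X$ and $\phi_i$ supported near these points, (F2) shows that $\Theta_b(X)$ does not depend on $s_i$ when $s$ is small. The advanced case is the same with time reversed. Hence
$$\operatorname{supp}R\subset(-\Gamma)^r,\qquad\operatorname{supp}R^{\rm adv}\subset\Gamma^r .$$

By Lemma 10, $R-R^{\rm adv}$ is tempered and its Fourier transform vanishes near $0$. Let $\chi$ be a smooth function of $\sum_iz_i^0$ that equals 1 below $-2$ and 0 above $-1$. Then
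$$R=\chi\,(R-R^{\rm adv})+(1-\chi)R,$$
and the last term has compact support. Thus $R$ and $R^{\rm adv}$ are tempered.

By the support properties, their Fourier transforms are boundary values of functions holomorphic in opposite tubes. These boundary values agree near $0$. By the edge-of-the-wedge theorem [SW, Ch. 2], they are analytic there. ∎

### 5.3 The primitive

For a one-form $\vartheta$ on the space of backgrounds, put $d\vartheta(X,Y)=\partial_X\vartheta(Y)-\partial_Y\vartheta(X)$.

**Proposition 12.** *For every system $T$ satisfying the axioms, there is a real admissible one-form $\vartheta$ such that, on all backgrounds,*
$$E=d\vartheta,\qquad \mathrm{An}_b(\xi)=\vartheta_b(\mathcal L_\xi b).$$

*Proof. Step 1: three identities for $\Theta$.* By (F2) and covariance, $\Theta_{\chi^*b}(\chi^*X)=\Theta_b(X)$ for compactly supported automorphisms $\chi$. Hence
$$\partial_{\mathcal L_\xi b}\Theta(X)+\Theta(\mathcal L_\xi X)=0.\tag{10}$$
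Since the vacuum is $G$-invariant, $\Theta$ is also invariant under constant gauge transformations.

The c-numbers $\mathrm{An}$ and $E$ equal their expectation values in $\omega_b$. Moreover, $\omega_b\circ\tau_{b,b'}=\omega_{b'}$. Using Lemma 7 for the commutator in (3), we obtain
$$\Theta_b(\mathcal L_\xi b)=\mathrm{An}_b(\xi),\tag{11}$$
$$E(X,Y)=d\Theta(X,Y)+\tfrac d{ds}\big(\omega_b\circ\tau_{b,b+sY}-\omega_b\circ\tau^{\rm adv}_{b,b+sY}\big)\big(j_{b+sY}(X)\big)\big|_{s=0}.\tag{12}$$
By Lemma 10, with $Y$ as one of the $\phi_i$, every Taylor coefficient in $\phi$ of the last term is gapped.

*Step 2: expansion in derivatives.* By Lemma 11 we may define the formal form
$$\theta(X)=\sum_{r\ge0}\frac1{r!}\,(\mathrm{Loc}\,\Theta_r)(X;\phi,\dots,\phi).$$
Expand (10)–(12) in $\phi$ and apply $\mathrm{Loc}$. By (1), $\mathcal L_\xi b$ is a differential expression with constant coefficients that is linear in $\xi$ and affine in $\phi$. The Taylor coefficients of $E$ and $\mathrm{An}$ are differential expressions with constant coefficients, by Section 4. The three properties of $\mathrm{Loc}$ therefore give:

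- $\theta$ satisfies (10) and is $G$-invariant.
- $\theta(\mathcal L_\xi b)$ is the Taylor series of $\mathrm{An}$ at $\mathbb M_1$.
- $d\theta$ is the Taylor series of $E$ at $\mathbb M_1$.

*Step 3: passing from $\mathbb M_1$ to $\mathbb M_0$.* Only derivatives of $m$ occur in (1). Thus
$$\mathcal L_\xi(\mathbb M_1+\phi)=\mathcal L_\xi(\mathbb M_0+\phi).$$
So $\theta$, as a series in $\phi$, is an invariant formal form in the sense of Section 3. Here we write $X$ in frame components, which is an invertible substitution that preserves weight.

Define the *total weight* by also giving $(\dot e,\dot A,\dot m)$ the weights $(0,1,1)$, and $(\xi^\nu,\Lambda,c)$ the weights $(-1,0,0)$. Both $d$ and the substitution $X=\mathcal L_\xi b$ preserve total weight.

By scale invariance, $E$ and $\mathrm{An}$ are homogeneous of total weight $n$. They are polynomial in $m$ and its derivatives. Their Taylor series at $\mathbb M_1$ arise by substituting $m=1+\phi_m$, where $\phi_m$ is the mass component of $\phi$. Each replacement of a factor $m$ by 1 lowers the weight. Hence *the part of total weight $n$ of their Taylor series at $\mathbb M_1$ is their Taylor series at $\mathbb M_0$.*

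Let $\theta_n$ be the part of $\theta$ of total weight $n$. Apply Lemma 5 to each of the three components of $X$. This shows that $\theta_n$ is the Taylor series at $\mathbb M_0$ of an admissible one-form $\vartheta$.

By Step 2, the Taylor series of $E-d\vartheta$ and of $\mathrm{An}(\xi)-\vartheta(\mathcal L_\xi b)$ at $\mathbb M_0$ vanish. In every chart these forms are given by universal polynomials in the jets and in $e^{-1}$. They therefore vanish on all backgrounds. Since $E$ and $\mathrm{An}$ are real, we may replace $\vartheta$ by its real part. ∎

The massive vacuum serves only to determine the finitely many coefficients of $\vartheta$. The conclusion holds on all backgrounds, including massless ones.

## 6. Proofs of Theorem 1 and Corollary 2

**Lemma 13.** *Let $\rho$ be faithful. There is a linear map $\pi_b$ from quadratic local functionals to complexified variations such that $\pi_bJ_b(X)=X$. It is given by covariant polynomial differential operators, and it commutes with scaling and with conjugation.*

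*Proof.* The $\psi^+\psi$ part of a quadratic functional $F$ can be written uniquely as $\pm\int\psi^+Q\psi\,\mathrm{vol}$, with the sign of the action, where
$$Q=Q_0+Q_1^\alpha\nabla_\alpha+Q_2^{\alpha\beta}\nabla_{(\alpha}\nabla_{\beta)}+\cdots .$$
If $F=J(X)$ and $\dot e^\alpha=\epsilon^\alpha{}_\beta\, e^\beta$, then
$$Q_1^\beta=\gamma^\alpha\big(\epsilon^\beta{}_\alpha-\delta^\beta_\alpha\operatorname{tr}\epsilon\big).$$
The map $\epsilon\mapsto\epsilon-(\operatorname{tr}\epsilon)1$ is invertible because $n\ne1$. So $\epsilon$ is an equivariant linear function of the traces $\operatorname{tr}(\gamma_\alpha Q_1^\beta)$. Use this function to define $\dot e(F)$ for every $F$.

For $F=J(X)$, the functional $F-J(\dot e(F),0,0)$ has
$$Q_0=-\gamma^\alpha\rho(\dot A_\alpha)+\dot m.$$
The full trace of $Q_0$ determines $\dot m$. The spinor trace of $\gamma_\alpha Q_0$ determines $\rho(\dot A_\alpha)$. Composing with the orthogonal projection onto $\rho(\mathfrak g_{\mathbb C})$ and then with $\rho^{-1}$ gives $\dot A_\alpha$. Use these formulas to define $\dot A(F)$ and $\dot m(F)$ for every $F$.

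The resulting left inverse $\pi$ of $J$ is covariant and polynomial. Under scaling, $Q_1$ is unchanged and $Q_0$ is divided by $\lambda$. So $\pi$ commutes with scaling. Since $J$ is real, we may finally replace $\pi(F)$ by $\frac12\big(\pi(F)+\overline{\pi(F^*)}\big)$. ∎

Extend $\pi$ by zero to functionals of other degrees. Every local functional is then uniquely the sum of an element of $\operatorname{im}J$ and an element of $\ker\pi$.

**Proof of Theorem 1.** Passing from $(G,P)$ to $(G/\ker\rho,P/\ker\rho)$ is functorial. It changes neither the Dirac bundle nor the Dirac operator. Time-ordered products for the quotient group pull back with all the stated properties. So we may assume that $\rho$ is faithful. Start from any system $T$.

*First renormalization.* Take $\vartheta$ from Proposition 12, and apply (R) with $N=2$ and $z=-\vartheta\circ\pi$. This replaces $j(X)$ by $j(X)-\vartheta(X)$. By (3) and Proposition 12, we now have
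$$E=0,\qquad j(\mathcal L_\xi b)=0 .$$
All later renormalizations have total degree at least 4. They leave $j$ unchanged, and so preserve both identities.

*Induction.* Let $N\ge2$ and suppose that $D=0$ in total degree below $N$. If $N$ is odd, then $D=0$ in total degree $N$ by Lemma 8. Let $N$ be even. On products of total degree $N+2$ with factors of positive degree, define
$$z\big(J(X_0)\cdots J(X_p)\,F'_1\cdots F'_q\big)=-i\,D\big(X_0;\,J(X_1)\cdots J(X_p)\,F'_1\cdots F'_q\big),$$
where all $F'_i$ lie in $\ker\pi$. Put $z=0$ when all factors lie in $\ker\pi$, or when a factor has degree 0.

By (7) and $E=0$, the right side is symmetric under $X_0\leftrightarrow X_1$. It is therefore symmetric in all the $X_i$, and $z$ is a well-defined symmetric form. By multilinearity,
$$z(\mathbf F\,J(X))=-iD(X;\mathbf F)$$
for every $\mathbf F$ of total degree $N$ with factors of positive degree.

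By Lemmas 8 and 13, $z$ is admissible and vanishes on linear factors. The factor $-i$ turns (6) for $k$ factors into (2) for $k+1$ factors. So (R) applies in total degree $N+2$.

The new system agrees with the old one in total degree below $N+2$. Its defect therefore still vanishes below total degree $N$. In total degree $N$ its defect is
$$D(X;\mathbf F)-iz(\mathbf FJ(X))=0.$$

Each fixed total degree is changed by only finitely many steps. The procedure therefore defines a system satisfying all the axioms and (PA). ∎

**Proof of Corollary 2.** Let $\chi_s$ be the flow of $\xi$. By (F2) and covariance,
$$\tau_{b,\chi_s^*b}\,T_{\chi_s^*b}(\mathbf F)=T_b(\mathbf F\circ\chi_s^*).$$
Hence $\delta_{\mathcal L_\xi b}T(\mathbf F)=T(\ell_\xi\mathbf F)$. The first identity now follows from (PA) and $j(\mathcal L_\xi b)=0$.

Covariance of the interaction and the condition on its cutoff give $\ell_\xi S_{\rm int}=-\partial_{\mathcal L_\xi b}S_{\rm int}$. The second identity follows by taking $\mathbf F=e^{iS_{\rm int}}$ in the first. ∎

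## 7. Proof of Theorem 3

Time-ordered products satisfying T1–T10 and T11a exist by [HW2] and [HW3, §§3.1, 6.1]. These results do not involve the gap mentioned in the introduction. The axioms include smooth dependence on the constant $m^2$, and they supply the inputs of Section 2.2.

Take $G$ trivial, and use the orthonormal frame bundle in place of $SM$. The scaling exponent of the field is now $(n-2)/2$. The proof above applies with four changes.

1. The constant $m^2$ has weight 2 and is not varied by $X$. In Lemma 6, Taylor expand in $m^2$ as well as in $\phi$, and apply Lemma 5 to the coefficient of each power of $m^2$. In Step 2 of that lemma, the rescaled mass parameter is $\varepsilon^2m^2$ and is not cut off.

2. The two states in Lemma 10 have the same commutator function. The overall sign on the right of (8) becomes $+$. This does not affect the argument.

3. In Proposition 12, write $E=\sum_jm^{2j}E_j$, where $E_j$ is independent of $m$ and has total weight $n-2j$. Do the same for $\mathrm{An}$. Step 2 at $m=1$ shows that the part $\theta_{n-2j}$ of $\theta$ is a primitive of the Taylor series of $E_j$, and that it reproduces the corresponding part of $\mathrm{An}$. Let $\vartheta_j$ be the natural form with Taylor series $\theta_{n-2j}$. Then $\vartheta=\sum_jm^{2j}\vartheta_j$ has the required properties.

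4. The quantities $J$, $D$ and $\vartheta$ depend on $X$ only through the metric variation $h$. So $\pi$ only has to recover $h$. The part of $J$ with two derivatives of the field is
$$\tfrac12\int\big(h^{\mu\nu}-\tfrac12g^{\mu\nu}\operatorname{tr}h\big)\nabla_\mu\varphi\,\nabla_\nu\varphi\,\mathrm{vol}.$$
The map $h\mapsto h-\frac12g\operatorname{tr}h$ is invertible for $n\ne2$. Define $\pi(F)$ by applying its inverse to the suitably normalized coefficient of $\nabla_{(\mu}\nabla_{\nu)}$ in the Hessian of $F$.

The rest is unchanged. ∎

The restriction $n\ge3$ is necessary for the scalar field, since T11b fails for $n=2$ [HW3].

## 8. Proof of Proposition 4

Start from the time-ordered products of Theorem 1. Identify $\mathfrak u(1)$ with $\mathbb R$, and let $\Omega$ be the curvature of $A$. Define
$$\eta_b(X)=\int m^{n-7}\,\nabla^\mu m\;\langle\nabla_\mu\Omega,\,d\dot A\rangle\,\mathrm{vol}\qquad(G=U(1),\ n\ge7),$$
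$$\eta_b(X)=\int m^{n-4}\,\langle\Omega^1,\,d\dot A^2\rangle\,\mathrm{vol}\qquad(G=U(1)^2,\ n\ge4),$$
where the superscripts 1 and 2 label the two factors of $G$. Both forms are real and have total weight $n$, so they are admissible.

Apply (R) with $z=\eta\circ\pi$. The new current is $j+\eta$. It is still conserved, because $\eta$ vanishes for $\dot A=dc$. The new obstruction is $E=d\eta$. Evaluate it on two gauge variations $a$ and $a'$.

In the first case, with $v^\mu=m^{n-7}\nabla^\mu m$,
$$E(a,a')=\int v^\mu\big(\langle\nabla_\mu da,da'\rangle-\langle\nabla_\mu da',da\rangle\big)\,\mathrm{vol}.$$
This is the bilinear form of a third-order operator. Its principal symbol is a nonzero multiple of $(v\cdot k)(k^2g^{\mu\nu}-k^\mu k^\nu)$. So $E\ne0$ whenever $v\ne0$.

In the second case take $m=1$, $a=(a^1,0)$ and $a'=(0,a'^2)$. Then
$$E(a,a')=\int\langle da^1,da'^2\rangle\,\mathrm{vol},$$
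which is not identically zero. ∎

The second example includes $n=4$. It shows that the intermediate statement [Z1, Prop. 3.8] needs a proviso there: $\mathfrak g$ must have no nonzero antisymmetric invariant bilinear form. The existence theorem [Z1, Prop. 3.10] remains true as stated, since it is contained in Theorem 1.
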